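# Harmony without reductions in ecumenical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sequent calculus LCE of Marin, Pereira, Pimentel and Sales gives pure rules to the classical and intuitionistic connectives of Prawitz' ecumenical first-order logic. Their main result is that LCE is equivalent to the earlier calculus LE and that its two cut rules are admissible. We give a short, self-contained proof of both statements. Following Maehara and Okada, we interpret LE in a Heyting algebra built from cut-free provability in LCE. One induction on formulas, shaped like a proof of identity expansion, then yields cut-free proofs. No cut is permuted or reduced, and no earlier cut-elimination theorem is used.

**Keywords.** Ecumenical systems; stoup; polarities; cut-elimination; Heyting algebras.

## 1 Introduction

Girard's calculus LC [3] reserves a place in each sequent, the *stoup*, for at most one formula. In the ecumenical setting, a sequent with stoup is written $\Gamma\Rightarrow\Delta;\Pi$ and has the intuitionistic reading $\Gamma,\neg\Delta\Rightarrow\Pi$. A formula may thus occupy three places: the left context $\Gamma$, the classical context $\Delta$, or the stoup $\Pi$. The rules of *dereliction* and *store* connect the last two.

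Prawitz [10] combined classical and intuitionistic connectives in one natural deduction system, whose sequent version LE is due to Pimentel, Pereira and de Paiva [9]. The classical right rules of LE mention negation. Marin, Pereira, Pimentel and Sales [6] used the stoup to remove these negations and obtained the *pure* calculus LCE. They proved that LCE is correct and complete for LE, and that its two cut rules are admissible [6, Theorems 3.2 and 3.3].

Their proof translates rules in both directions. The translation into LCE introduces cuts, which are removed by a mutual induction on a special weight of formulas and on cut-height. This is the delicate part. Cut formulas move between contexts, the reductions depend on the polarities of subformulas, and some reductions cut on newly formed negations.

We prove both theorems by the algebraic method of Maehara [5] and Okada [7]. What has to be added to that method is an invariant with one clause for each of the three places. The left rule of a connective proves one clause, its right rule proves another, and dereliction or store supplies the third. The resulting proof is simpler in the following ways.

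1. It never analyses a pair of derivations. There are no permutations, reductions, weights or cut-heights, and the polarities of subformulas play no role.
2. Weakening is the only structural property of LCE that it needs. No inversion lemma is used.
3. Completeness, cut-elimination and identity expansion for LCE all come from the same lemma.

Section 2 recalls the calculi, and Section 3 contains the whole proof. Section 4 checks two points of presentation, and Section 5 discusses related work.

## 2 The systems LE and LCE

Each atom has an intuitionistic form $p_i$ and a classical form $p_c$. A formula is either *positive* ($P$) or *negative* ($N$):

$$P ::= p_i \mid \bot \mid A\wedge B \mid A\vee_i B \mid A\to_i B \mid \forall x.A \mid \exists_i x.A$$

$$N ::= \neg A \mid p_c \mid A\vee_c B \mid A\to_c B \mid \exists_c x.A$$

Formulas are taken up to renaming of bound variables, and $A[t]$ abbreviates $A[t/x]$ for a term $t$. The immediate subformulas of a quantified formula are its instances, and that of $p_c$ is $p_i$. Induction on formulas refers to this well-founded relation.

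Sequents of LE have the form $\Gamma\Rightarrow C$. Sequents of LCE have the form $\Gamma\Rightarrow\Delta;\Pi$, where $\Pi$ is a formula or is empty, written $\cdot$. As in [6, Section 1], $\Gamma$ and $\Delta$ are finite sets.

We mark the members of $\Delta$ with a bar and write an LCE sequent as $G\Rightarrow\Pi$, where $G=\Gamma,\overline\Delta$. The bar records a place and is not a connective. From now on a *context* $G,H,K$ is a finite set of barred and unbarred formulas, and commas denote unions.

### 2.1 The rules

Rules common to both systems are displayed for LCE. To read them in LE, allow no barred formulas and put $\bot$ for the empty stoup. Throughout, $t$ is any term and $y$ is a variable not free in the conclusion.

**Axioms.** Both systems have $G,p_i\Rightarrow p_i$ (init) and $G,\bot\Rightarrow\Pi$ ($\bot L$). The latter is missing from the figure defining LCE in [6], but the equivalence with LE requires it. Section 4 explains why, and also proves cut-elimination without it.

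**Positive formulas.** In both systems, the left rule concludes $G,P\Rightarrow\Pi$ and the right rule concludes $G\Rightarrow P$.

| $P$ | Premises of the left rule | Premises of the right rule |
|---|---|---|
| $A\wedge B$ | $G,A,B\Rightarrow\Pi$ | $G\Rightarrow A$ and $G\Rightarrow B$ |
| $A\vee_i B$ | $G,A\Rightarrow\Pi$ and $G,B\Rightarrow\Pi$ | one of $G\Rightarrow A$, $G\Rightarrow B$ |
| $A\to_i B$ | $G,P\Rightarrow A$ and $G,B\Rightarrow\Pi$ | $G,A\Rightarrow B$ |
| $\forall x.A$ | $G,P,A[t]\Rightarrow\Pi$ | $G\Rightarrow A[y]$ |
| $\exists_i x.A$ | $G,A[y]\Rightarrow\Pi$ | $G\Rightarrow A[t]$ |

**Negative formulas.** In both systems, the left rule concludes $G,N\Rightarrow\cdot$. The right rule of LCE concludes $G,\overline N\Rightarrow\cdot$. The right rule of LE infers $\Gamma\Rightarrow N$ from $\Gamma,N^*\Rightarrow\bot$, where $N^*$ is the set in the last column.

| $N$ | Premises of the left rule | Premise of the right rule of LCE | $N^*$ |
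|---|---|---|---|
| $\neg A$ | $G,N\Rightarrow A$ | $G,A\Rightarrow\cdot$ | $A$ |
| $p_c$ | $G,p_i\Rightarrow\cdot$ | $G,\overline{p_i}\Rightarrow\cdot$ | $\neg p_i$ |
| $A\vee_c B$ | $G,A\Rightarrow\cdot$ and $G,B\Rightarrow\cdot$ | $G,\overline A,\overline B\Rightarrow\cdot$ | $\neg A,\neg B$ |
| $A\to_c B$ | $G,N\Rightarrow A$ and $G,B\Rightarrow\cdot$ | $G,A,\overline B\Rightarrow\cdot$ | $A,\neg B$ |
| $\exists_c x.A$ | $G,A[y]\Rightarrow\cdot$ | $G,\overline N,\overline{A[t]}\Rightarrow\cdot$ | $\forall x.\neg A$ |

**Remaining rules of LE.**

$$\frac{\Gamma\Rightarrow\bot}{\Gamma\Rightarrow A}\ \mathsf W\qquad\quad \frac{\Gamma\Rightarrow A\qquad \Gamma,A\Rightarrow C}{\Gamma\Rightarrow C}\ \mathsf{cut}$$

**Remaining rules of LCE.**

$$\frac{G,\overline P\Rightarrow P}{G,\overline P\Rightarrow\cdot}\ \mathsf D\qquad\quad \frac{G,\overline N\Rightarrow\cdot}{G\Rightarrow N}\ \mathsf{store}\qquad\quad \frac{G\Rightarrow\cdot}{G\Rightarrow A}\ \mathsf W$$

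$$\frac{G\Rightarrow P\qquad G,P\Rightarrow\Pi}{G\Rightarrow\Pi}\ P\text{-}\mathsf{cut}\qquad\quad \frac{G,\overline N\Rightarrow\Pi'\qquad G,N\Rightarrow\Pi}{G\Rightarrow\Pi}\ N\text{-}\mathsf{cut}$$

Here $\Pi'$ is empty, or is a positive formula $P$ with $\overline P\in G$.

We write $G\vdash\Pi$ when $G\Rightarrow\Pi$ has a **cut-free** proof in LCE.

## 3 Correctness and completeness

The *translation* of $\Gamma,\overline\Delta\Rightarrow\Pi$ is the LE sequent $\Gamma,\neg\Delta\Rightarrow\Pi$, with $\bot$ in place of an empty stoup. Correctness is the easy direction, and we prove it much as in [6], from three elementary facts.

**Lemma 3.1.**

1. Enlarging the context preserves provability in LE and cut-free provability in LCE.
2. LE proves $\Gamma,A\Rightarrow A$ and $\Gamma,N,N^*\Rightarrow\bot$.
3. If LE proves $\Gamma,\neg N\Rightarrow\bot$, then it proves $\Gamma\Rightarrow N$.

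*Proof.* (1) Rename the eigenvariables away from the new formulas, and add these formulas to every sequent. We use this weakening tacitly from now on.

(2) Use induction on the formula. For a positive formula, the identity is an axiom or follows from the induction hypothesis by its left and right rules. For $N$, the hypothesis and $\neg L$ give $B\Rightarrow B$ and $B,\neg B\Rightarrow\bot$ for each immediate subformula $B$. These yield the premises of the left rule concluding $\Gamma,N,N^*\Rightarrow\bot$, after one $\forall L$ in the case of $\exists_c$. The right rule then gives $\Gamma,N\Rightarrow N$.

(3) By (2) and $\neg R$, LE proves $\Gamma,N^*\Rightarrow\neg N$. A cut with the hypothesis gives $\Gamma,N^*\Rightarrow\bot$. Apply the right rule of $N$. ∎

**Proposition 3.2.** If a sequent is provable in LCE, possibly with cuts, then its translation is provable in LE.

*Proof.* Use induction on the proof. Axioms, left rules, positive right rules, $\mathsf W$ and $P$-cut translate into rules of LE. Rule $\mathsf D$ translates into $\neg L$, and $\mathsf{store}$ into Lemma 3.1(3). Two cases remain. In each, let $\Gamma$ be the translated context of the conclusion.

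- *Right rule of $N$.* The translated premise gives $\Gamma,N^*\Rightarrow\bot$, after one $\forall L$ in the case of $\exists_c$. Hence LE proves $\Gamma\Rightarrow N$. Since $\neg N\in\Gamma$, rule $\neg L$ gives $\Gamma\Rightarrow\bot$.
- *$N$-cut.* The first premise gives $\Gamma,\neg N\Rightarrow\bot$, either directly or by $\neg L$ on $\neg P\in\Gamma$. Lemma 3.1(3) gives $\Gamma\Rightarrow N$, which we cut against the second premise. ∎

### 3.1 An algebra of contexts

**Definition 3.3.** A *basic set* is a set of contexts of the form

$$\langle H;\Pi\rangle=\{G : G,H\vdash\Pi\}.$$

We write $\langle\Pi\rangle$ when $H$ is empty. A set of contexts is *closed* if it is an intersection of basic sets, the empty intersection being the set of all contexts. For closed $X$ and $Y$, put

$$\mathbf 0=\langle\cdot\rangle,\qquad X\to Y=\{G : G\cup K\in Y\text{ for all }K\in X\},\qquad {\sim}X=X\to\mathbf 0.$$

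Thus a context lies in a closed set $X$ exactly when it lies in every basic set that includes $X$. The closed sets form a complete lattice. Meets are intersections, and the join $\bigvee_j X_j$ is the intersection of the basic sets that include every $X_j$. This lattice is a Heyting algebra:

**Lemma 3.4.** Let $X,Y,Z$ be closed. Every context extending a member of $X$ lies in $X$. Moreover, $\mathbf 0\subseteq X$, the set $X\to Y$ is closed, and

$$Z\cap X\subseteq Y\quad\text{iff}\quad Z\subseteq X\to Y.\tag{R}$$

*Proof.* The first two claims hold for basic sets, by weakening and $\mathsf W$, and they pass to intersections. If $Y=\bigcap_j\langle H_j;\Pi_j\rangle$, then

$$X\to Y=\bigcap_j\bigcap_{K\in X}\langle K,H_j;\Pi_j\rangle,$$

which is closed. Suppose $Z\cap X\subseteq Y$. For $G\in Z$ and $K\in X$ we have $G\cup K\in Z\cap X\subseteq Y$, so $Z\subseteq X\to Y$. Conversely, if $Z\subseteq X\to Y$ and $G\in Z\cap X$, then $G=G\cup G\in Y$. ∎

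We assign a closed set $|A|$ to each formula $A$ by recursion. For positive formulas,

$$|p_i|=\langle p_i\rangle,\qquad |\bot|=\mathbf 0,\qquad |A\wedge B|=|A|\cap|B|,\qquad |A\vee_i B|=|A|\vee|B|,$$

$$|A\to_i B|=|A|\to|B|,\qquad |\forall x.A|=\bigcap_t|A[t]|,\qquad |\exists_i x.A|=\bigvee_t|A[t]|.$$

For negative formulas, $|N|={\sim}|N^*|$. Here $|N^*|$ is, for $N=\neg A,\ p_c,\ A\vee_c B,\ A\to_c B,\ \exists_c x.A$ respectively,

$$|A|,\qquad {\sim}|p_i|,\qquad {\sim}|A|\cap{\sim}|B|,\qquad |A|\cap{\sim}|B|,\qquad \bigcap_t{\sim}|A[t]|.\tag{$*$}$$

For any set of formulas we put $|\Gamma|=\bigcap_{A\in\Gamma}|A|$, which agrees with $(*)$.

**Lemma 3.5.** If LE proves $\Gamma\Rightarrow C$, possibly with cuts, then $|\Gamma|\subseteq|C|$.

*Proof.* We show the inclusion for all substitution instances of the sequent, by induction on its proof. Since an eigenvariable $y$ is not free in the conclusion, the hypothesis for a premise with $A[y]$ is available with any $A[t]$ in its place.

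- The axioms, $\mathsf W$, cut, the rules for $\wedge$ and $\forall$, and the right rules for $\vee_i$ and $\exists_i$ are sound in any complete lattice with least element $\mathbf 0$.
- The right rules for $\to_i$ and for negative formulas are instances of (R). The left rule for $\to_i$ uses its consequence $(X\to Y)\cap X\subseteq Y$.
- For the left rules of $\vee_i$ and $\exists_i$, suppose $Z\cap X_j\subseteq Y$ for all $j$. By (R), $Z\to Y$ includes every $X_j$, and hence their join. By (R) again, $Z\cap\bigvee_jX_j\subseteq Y$.
- In the left rule of $N$, a premise $\Gamma,N\Rightarrow A$ gives $|\Gamma,N|\subseteq|A|$, and a premise $\Gamma,B\Rightarrow\bot$ gives $|\Gamma|\subseteq{\sim}|B|$. In all five cases of $(*)$, therefore, $|\Gamma,N|\subseteq|N^*|$. Hence $|\Gamma,N|\subseteq|N|\cap|N^*|\subseteq\mathbf 0$. ∎

### 3.2 Cut-elimination

The next lemma relates $|A|$ to the three places that $A$ can occupy.

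**Lemma 3.6.** For every formula $A$:

- **(a)** $\{A\}\in|A|$;
- **(b)** $G\vdash A$ for every $G\in|A|$;
- **(c)** $G,\overline A\vdash\cdot$ for every $G\in|A|$; equivalently, $\{\overline A\}\in{\sim}|A|$.

*Proof.* Use induction on the formula. For a positive formula, (b) implies (c) by $\mathsf D$. For a negative formula, (c) implies (b) by $\mathsf{store}$. So two clauses remain for each polarity. Below, appeals to (a), (b) and (c) are to the induction hypothesis.

*Positive $P$, clause (a).* For $p_i$ and $\bot$, use the axioms. Otherwise use the left rule.

- *Case $A\wedge B$.* By (a), $\{A,B\}\in|P|$. A basic set including $|P|$ therefore contains $\{A,B\}$, and by the rule it contains $\{P\}$.
- *Case $\forall x.A$.* A basic set including $|A[t]|$ contains $\{A[t]\}$ by (a), and so contains $\{P\}$ by the rule. Thus $\{P\}\in|A[t]|$ for every $t$.
- *Cases $A\vee_iB$ and $\exists_ix.A$.* Let $\langle H;\Pi\rangle\supseteq|P|$. By (a), we have $H,A\vdash\Pi$ and $H,B\vdash\Pi$ in the first case. In the second we have $H,A[y]\vdash\Pi$, with $y$ fresh for $H,P,\Pi$. The rule gives $H,P\vdash\Pi$.
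- *Case $A\to_iB$.* Let $K\in|A|$ and $\langle H;\Pi\rangle\supseteq|B|$. Then $K\vdash A$ by (b), and $H,B\vdash\Pi$ by (a). The rule gives $H,K,P\vdash\Pi$. Thus $\{P\}\cup K\in|B|$, as required.

*Positive $P$, clause (b).* For $p_i$ this is the definition, and for $\bot$ it is $\mathsf W$. Otherwise let $G\in|P|$ and use the right rule.

- *Cases $A\wedge B$ and $\forall x.A$.* Clause (b) gives the premises: $G\vdash A$ and $G\vdash B$ in the first case, and $G\vdash A[y]$ with $y$ fresh for $G,P$ in the second.
- *Cases $A\vee_iB$ and $\exists_ix.A$.* By (b) and the rule, the basic set $\langle P\rangle$ includes each of the sets being joined. So it includes $|P|$.
- *Case $A\to_iB$.* By (a), $G\cup\{A\}\in|B|$. Clause (b) gives the premise $G,A\vdash B$.

*Negative $N$, clause (a).* Let $K\in|N^*|$. We need $K,N\vdash\cdot$. For an immediate subformula $B$,

$$K\in|B|\ \text{ gives }\ K\vdash B\ \text{ by (b)},\qquad K\in{\sim}|B|\ \text{ gives }\ K,B\vdash\cdot\ \text{ by (a)}.$$

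In each case of $(*)$, this supplies the premises of the left rule of $N$. For $\exists_c$, take $t$ to be a variable fresh for $K,N$.

*Negative $N$, clause (c).* Let $G\in|N|$, so that $G,K\vdash\cdot$ for every $K\in|N^*|$.

- *Cases $\neg A$, $p_c$, $A\vee_cB$ and $A\to_cB$.* Take $K$ to be $\{A\}$, $\{\overline{p_i}\}$, $\{\overline A,\overline B\}$ and $\{A,\overline B\}$, respectively. By (a) and (c), $K\in|N^*|$. So $G,K\vdash\cdot$, which is the premise of the right rule.
- *Case $\exists_cx.A$.* Each $H\in|A[t]|$ satisfies $H,\overline{A[t]}\vdash\cdot$ by (c), and so $H,\overline N\vdash\cdot$ by the right rule. Thus $\{\overline N\}\in{\sim}|A[t]|$ for every $t$, and we may take $K=\{\overline N\}$. ∎

**Theorem 3.7.** The following are equivalent.

1. $\Gamma\Rightarrow\Delta;\Pi$ has a cut-free proof in LCE.
2. $\Gamma\Rightarrow\Delta;\Pi$ has a proof in LCE.
3. $\Gamma,\neg\Delta\Rightarrow\Pi$ has a proof in LE, where an empty $\Pi$ is read as $\bot$.

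In particular, $P$-cut and $N$-cut are admissible in cut-free LCE.

*Proof.* Clearly (1) implies (2), and (2) implies (3) by Proposition 3.2. Assume (3), and let $G=\Gamma,\overline\Delta$. By Lemma 3.6(a) and (c), $G\in|\Gamma,\neg\Delta|$. If $\Pi$ is a formula, Lemma 3.5 gives $G\in|\Pi|$, and so $G\vdash\Pi$ by Lemma 3.6(b). If $\Pi$ is empty, Lemma 3.5 gives $G\in|\bot|=\langle\cdot\rangle$, which says that $G\vdash\cdot$.

Finally, the conclusion of a cut with provable premises satisfies (2), and hence (1). ∎

Lemma 3.6 also gives identity expansion, the other half of harmony. Clauses (a) and (b) yield $G,A\vdash A$, while (a), (c) and $\mathsf W$ yield $G,A,\overline A\vdash\Pi$.

## 4 About absurdity and multisets

The proof is now complete. This section shows that it also covers two other readings of the rules in [6].

### 4.1 The axiom for absurdity

Without $\bot L$, every rule of LCE, including the cuts, is classically sound when $\bot$ is read as *true*, a bar as negation, and the empty stoup as false. Then $\bot\Rightarrow p_i$ is unprovable, although it is an axiom of LE. So the equivalence needs $\bot L$, and the nested calculus of [6] does include such an axiom. Cut-elimination holds either way.

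**Proposition 4.1.** A sequent provable in LCE without $\bot L$ has a cut-free proof without $\bot L$.

*Proof.* Assign a side to each subformula occurrence. Unbarred context formulas are *left*, while barred formulas and the stoup are *right*. The side switches under $\neg$ and in the antecedent of an implication. Read upwards, all rules other than the cuts preserve sides.

In the given proof, replace every left occurrence of $\bot$ by a new nullary atom $q_i$. All inferences except the cuts remain correct. The two copies of a cut formula become $A'$ in the first premise and $A''$ in the second. Where they differ, $A'$ has $\bot$ and $A''$ has $q_i$ at monotone positions, and the reverse holds at antitone positions.

Since $|\bot|\subseteq|q_i|$, we get $|A'|\subseteq|A''|$, and so $A'\vdash A''$ by Lemma 3.6. By Theorem 3.7 and a cut in LE, we may replace $A''$ by $A'$ in the second premise. The original cut rule then applies.

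The modified end sequent is therefore provable, and so has a cut-free proof. In that proof $\bot$ has no left occurrence and $q_i$ has no right occurrence. Hence neither $\bot L$ nor init on $q_i$ is used. Putting $\bot$ back for $q_i$ gives the required proof. ∎

### 4.2 Contexts as multisets

**Proposition 4.2.** Theorem 3.7 also holds when contexts are multisets and no contraction rule is present.

*Proof.* Lemma 3.1 and Proposition 3.2 hold with the same proofs, and forgetting multiplicities turns a multiset proof in LE into a set proof. It remains to turn cut-free set proofs in LCE into cut-free multiset proofs.

Consider a rule scheme whose principal formula $\varphi$, barred or not, is in the context. Call a premise *consuming* if it does not repeat $\varphi$. Such a premise replaces $\varphi$ by some formulas $K$ and keeps the stoup. Define inductively that a multiset $M$ *covers* $\varphi$ if $\varphi\in M$, or if $M$ covers every member of such a $K$, with any term allowed in place of an eigenvariable.

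We claim that if $G\vdash\Pi$ and $M$ covers every member of $G$, then $M\Rightarrow\Pi$ has a cut-free multiset proof. Use induction on the height of the set proof, which substitution of terms for variables does not increase.

- Suppose the last rule has no principal formula in the context, or has one that lies in $M$. This is always so for the axioms and $\mathsf D$. Apply the same rule to $M$, with a fresh eigenvariable if needed. The new premises cover the old ones, since replacing $\varphi$ by $K$ leaves $\varphi$ covered. The induction hypothesis proves them.
- Otherwise $M$ covers the context of a consuming premise, after substitution for its eigenvariable if there is one. Apply the induction hypothesis to that premise. ∎

## 5 Related and future work

The calculus LCE and the statement of Theorem 3.7 are due to Marin, Pereira, Pimentel and Sales [6]. Closed sets of contexts and clauses (a) and (b) of Lemma 3.6 are the standard ingredients of the method of Maehara [5] and Okada [7]; see Terui [12] for an account. The treatment of the classical context is close to that of Ilik, Lee and Herbelin [4]. They prove cut-elimination for classical logic with a model whose worlds are pairs of contexts, and in which forcing is defined from refutation. Reading classical connectives as negated neutral formulas goes back to Prawitz [10], and appears in the Kripke semantics of Pereira and Rodriguez [11]. The contribution here is to combine these ideas in Lemma 3.6, where the polarities reduce to one use of dereliction and one of store.

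Among other ecumenical results, Pereira and Pimentel [8] prove normalization by reductions for a propositional natural deduction system with stoup. Barroso-Nascimento, Waddington and Pimentel [1] give a complete base-extension semantics for the propositional part of Prawitz' system. For Barroso-Nascimento's system ECI, normalization is reduced by translation to intuitionistic normalization; see [2]. A similar route for LCE would rest on Gentzen's theorem, and would still have to turn cut-free intuitionistic proofs into pure ones. The proof above needs neither step.

Unlike the argument of [6], ours provides no local rewriting steps on derivations. It would be interesting to compare the cut-free proofs that the two produce. We have also not treated the labeled and nested modal calculi of [6], which are natural candidates for the same invariant.
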